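\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Worst-Case Optimal Algorithms for the Discrete H\"older-Brascamp-Lieb Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete H\"older-Brascamp-Lieb inequality bounds the number of vectors whose images under given linear maps lie in given finite sets. For coordinate projections, worst-case optimal join algorithms find all such vectors in time proportional to the bound. We obtain the same for arbitrary linear maps over any field, with an overhead that is polynomial in the dimension and the number of maps and independent of the sizes of the sets. The algorithm is deterministic, uses storage proportional to its input, and is given neither exponents nor a proof of the inequality. The same construction samples a solution exactly uniformly, at an expected cost proportional to the bound divided by the number of solutions. This settles the problem of worst-case optimal joins under functional dependencies when the dependencies are given by linear equations.
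\end{abstract}

\section{Introduction}

Let $\F$ be a field, let $H:=\F^n$ with $n\geq 1$, and let $\pi_i:H\to\F^{n_i}$, $i=1,\ldots,m$, be surjective linear maps whose kernels $K_i$ intersect in $\{0\}$. Given finite nonempty sets $S_i\subset\F^{n_i}$ of total size $N:=\sum_i|S_i|$, one would like to find the set
\[ E:=\{x\in H : \pi_i(x)\in S_i \text{ for } i=1,\ldots,m\}. \]
Let $\poly$ consist of those $\tau\in[0,\infty)^m$ for which
\begin{equation} \dim V\leq\sum_{i=1}^m\tau_i\dim\pi_i(V)\quad\text{for all subspaces } V\subset H. \label{subspace} \end{equation}
The discrete H\"older-Brascamp-Lieb inequality of Bennett, Carbery, Christ, and Tao \cite{bcct} and Christ, Demmel, Knight, Scanlon, and Yelick \cite{cdksy} states that
\begin{equation} |E|\leq B:=\min_{\tau\in\poly}\prod_{i=1}^m|S_i|^{\tau_i}. \label{hbl} \end{equation}
For fixed maps over $\Q$ this is sharp up to a constant factor (see Section \ref{sharp}), so about $N+B$ steps are needed in the worst case just to read the input and print $E$. The question is whether that many suffice.

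When each $\pi_i$ is a coordinate projection, $E$ is the join of the relations $S_i$ and \eqref{hbl} is the bound of Atserias, Grohe, and Marx \cite{agm}. Ngo, Porat, R\'e, and Rudra \cite{nprr} and Veldhuizen \cite{veld} showed that the join can then be computed in about $N+B$ steps. Deng, Lu, and Tao \cite{dlt} and Kim, Ha, Fletcher, and Han \cite{khfh} showed that it can be sampled in about $B/|E|$ steps. General maps correspond to joins in which attributes are tied together by linear equations such as $z=x+y$. These are functional dependencies, and matching the worst-case output size under functional dependencies is a standing problem in the subject; see \cite{ngo}.

The strongest general algorithms for that problem are due to Abo Khamis, Ngo, and Suciu \cite{ans16,ans17,ans25}. They convert a proof by Shannon inequalities into an algorithm, losing logarithmic factors and a factor that depends on the proof. For fixed maps and exponents, one can bring them to bear on $E$ by introducing an attribute for every subspace which occurs in an entropy proof of \eqref{hbl}. But such a proof must first be found, and it may be long. For instance, the bound given by Gressman \cite{gressman} for the number of subspaces in his valid presentations is exponential in $n$. These algorithms also store tables of size about $B$, and they do not provide a fast sampler. The sampler of Wang and Tao \cite{wt} requires acyclic constraints, which linear equations typically do not give. The theorems below have none of these limitations for linear dependencies. They say nothing about arbitrary ones.

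Costs are counted as follows. An \textit{operation} is an arithmetic operation or equality test in $\F$, an operation on words of $O(\log(2nmN))$ bits, or an insertion or lookup in a dictionary keyed by vectors over $\F$. The sampler may also draw an integer uniformly from a given range. We write $(nm)^{O(1)}$ for a quantity bounded by a fixed polynomial in $n$ and $m$, independent of the field, the maps, and the sets.

\begin{theorem} \label{listthm}
There is a deterministic algorithm which, given the maps $\pi_i$ and the sets $S_i$, lists $E$ without repetition using $(nm)^{O(1)}(N+B)$ operations and $(nm)^{O(1)}N$ storage.
\end{theorem}

\begin{theorem} \label{samplethm}
Given the maps $\pi_i$ and the sets $S_i$, one can compute with $(nm)^{O(1)}N$ deterministic operations an integer $\beta\leq 8B$ and a data structure supporting the following trial. It takes $(nm)^{O(1)}$ operations, returns each point of $E$ with probability exactly $1/\beta$, and otherwise reports failure.
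\end{theorem}

Thus a uniform sample from a nonempty $E$ costs $(nm)^{O(1)}B/|E|$ operations in expectation, and $O(\varepsilon^{-2})$ samples determine $|E|$ within a factor $1\pm\varepsilon$ with probability at least $2/3$. As an illustration, take five generic maps $\F^5\to\F^2$ and sets of a common size $s$. The exponents $\tau_i=1/2$ satisfy \eqref{subspace}, because this is a Zariski open condition on the maps and it holds for the projections onto the edges of a pentagon. Three of the maps are needed to determine $x$, so direct search takes $s^3$ steps. Theorem \ref{listthm} takes $O(s^{5/2})$.

Both algorithms are built from one object. A \textit{filtration} $\Phi$ is a nondecreasing family of subspaces $\Phi(r)\subset H$, $r\in\Z$, equal to $\{0\}$ for all sufficiently negative $r$ and to $H$ for all large $r$. For an integer $a\geq0$, the \textit{move} $T_i^a$ sends $\Phi$ to the filtration
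\begin{equation} (T_i^a\Phi)(r):=\Phi(r-a)+\big(\Phi(r)\cap K_i\big). \label{move} \end{equation}
A \textit{schedule} consists of a filtration $\Phi$ and integers $D\geq1$ and $0\leq a_1,\ldots,a_m\leq 2D$ such that the filtrations $\Phi_0:=\Phi$ and $\Phi_i:=T_i^{a_i}\Phi_{i-1}$ satisfy
\begin{equation} \Phi_m(r)\subset\Phi_0(r-D)\quad\text{for all } r\in\Z. \label{closed} \end{equation}
Its \textit{cost} is $\prod_i|S_i|^{a_i/D}$. We show in Section \ref{use} that a schedule yields at most $n(m+1)$ ways of guessing $x$ step by step, and that for each $x\in E$ one of them succeeds with probability at least the reciprocal of the cost. We show in Section \ref{build} how to compute a schedule of cost at most $4B$.

The analysis of a schedule factors each $S_i$ into conditional probabilities along chains of subspaces. This is the factorization used by Carbery, H\"anninen, and Valdimarsson \cite{chv} and by Gressman \cite{gressman} for the continuous inequality, and a schedule serves here the purpose that a valid presentation serves in \cite{gressman}. Discarding partial solutions whose probability is below about $1/B$ is an idea also found in \cite{ans25}. Condition \eqref{closed} is a one-sided version of the closed polygons which Kapovich, Leeb, and Millson \cite{klm} associate with semistable configurations, and a related cyclic iteration on flags appears in the work of Hamada and Hirai \cite{hh}. None of these results is needed in the proofs.

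For a first example, let $\pi_1,\pi_2,\pi_3$ send $x\in\F^3$ to $(x_1,x_2)$, $(x_2,x_3)$, $(x_1,x_3)$. Let $O$ be the filtration with $O(r)=\{0\}$ for $r<0$ and $O(r)=H$ for $r\geq0$. Then $\Phi=O$, $a_i=1$, $D=2$ is a schedule. Following $\Phi_0(r),\ldots,\Phi_3(r)$ for $r=0$ and for $r=1$ gives the chains
\[ H\xrightarrow{\ S_1\ }\spn\{e_3\}\xrightarrow{\ S_2\ }\{0\},\qquad H\xrightarrow{\ S_2\ }\spn\{e_1,e_3\}\xrightarrow{\ S_3\ }\{0\}. \]
The first says to draw $(x_1,x_2)$ from $S_1$ and then $x_3$ from $S_2$ conditionally on $x_2$. The second says to draw $x_2$ from $S_2$ and then $(x_1,x_3)$ from $S_3$. If $d$ elements of $S_2$ begin with $x_2$, a given solution is found with probabilities $1/(|S_1|d)$ and $d/(|S_2||S_3|)$. The degree $d$ cancels in the product, and we recover the familiar treatment of light and heavy vertices in triangle listing.

In general the choice of $\Phi$ matters. Let $\pi_1,\pi_2,\pi_3$ send $x\in\F^2$ to $x_1$, $x_2$, $x_1+x_2$, and take $a_i=2$, $D=3$. Condition \eqref{closed} fails for $\Phi=O$. It holds if $\Phi(r)$ is $\{0\}$, $K_3$, or $H$ according as $r<0$, $r=0$, or $r>0$. The resulting chains are $H\supset K_i\supset\{0\}$ for $i=1,2,3$, and they draw from $(S_1,S_2)$, $(S_2,S_3)$, and $(S_3,S_1)$, respectively. The last chain begins in the round $r=3$ and ends in the round $r=0$.

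\section{Schedules yield algorithms}
\label{use}

\subsection{Properties of filtrations and plans}

The \textit{jumps} of $\Phi$ are the integers $r$, each counted with multiplicity $\dim\Phi(r)-\dim\Phi(r-1)$; there are $n$ in all. The jumps of the image filtration $\pi_i\Phi$ are defined in the same way. We write $\Phi\preceq\Psi$ when $\Psi(r)\subset\Phi(r)$ for all $r$, and we define $\Phi+c$ by $(\Phi+c)(r):=\Phi(r-c)$. In this notation, $\Phi\succeq O+c$ means that every jump of $\Phi$ is at least $c$, and \eqref{closed} reads $\Phi_m\succeq\Phi_0+D$.

\begin{proposition} \label{moveprop}
The move $T_i^a$ preserves $\preceq$, commutes with the shifts $\Phi\mapsto\Phi+c$, and satisfies $\Phi\preceq T_i^a\Phi\preceq\Phi+a$. Moreover,
\begin{equation} (T_i^a\Phi)(r)\cap K_i=\Phi(r)\cap K_i,\qquad \pi_i\big((T_i^a\Phi)(r)\big)=\pi_i\big(\Phi(r-a)\big). \label{kerim} \end{equation}
\end{proposition}
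\begin{proof}
By \eqref{move}, $(T_i^a\Phi)(r)$ lies between $\Phi(r-a)$ and $\Phi(r)$ and contains $\Phi(r)\cap K_i$. This gives the two inequalities and the first identity. The remaining assertions can be read directly from \eqref{move}.
\end{proof}

A \textit{step} is a triple $(i,V,V')$ of an index and two subspaces with $V\cap K_i\subset V'\subset V$. It is \textit{trivial} if $V'=V$. The point of the definition is that a coset of $V'$ inside a known coset of $V$ is determined by its image under $\pi_i$:
\begin{equation} v\in V \text{ and } \pi_i(v)\in\pi_i(V')\quad\Longrightarrow\quad v\in V'. \label{determined} \end{equation}
A \textit{plan} is a finite sequence of steps $(i_k,V_k,V_k')$, $k=1,\ldots,\ell$, in which $V_1=H$, $V_k'\subset V_{k+1}$ for $k<\ell$, and $V_\ell'=\{0\}$. The inclusion $V_k'\subset V_{k+1}$ may be strict, so a plan is allowed to forget part of what it has guessed.

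Fix a schedule. By Proposition \ref{moveprop}, the triple $(i,\Phi_{i-1}(r),\Phi_i(r))$ is a step for all $i$ and $r$. For a residue $\rho$ modulo $D$, list these steps for all $r\equiv\rho$, in decreasing order of $r$ and, for each $r$, in increasing order of $i$. Delete the trivial steps and call the result $P_\rho$.

\begin{proposition} \label{planprop}
Each $P_\rho$ is a plan with at most $2nm$ steps, and at most $n(m+1)$ of the plans $P_\rho$ are distinct.
\end{proposition}
\begin{proof}
Before the deletion, the last subspace of each step is contained in the first subspace of the next. For $i<m$ the two are equal, and for $i=m$ this is \eqref{closed}. Deleting trivial steps preserves this property. All the subspaces equal $H$ for large $r$ and $\{0\}$ for very negative $r$, and they can shrink only within a nontrivial step. Hence the first nontrivial step starts at $H$ and the last one ends at $\{0\}$.

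By \eqref{kerim}, the step indexed by $i$ and $r$ is nontrivial exactly when $\pi_i\Phi_{i-1}$ has a jump in the interval $(r-a_i,r]$. There are at most $n$ such jumps. Since $a_i\leq2D$, each lies in at most two of the intervals with $r\equiv\rho$. This bounds the number of steps.

Finally, $P_\rho=P_{\rho-1}$ unless one of $\Phi_0,\ldots,\Phi_m$ has a jump congruent to $\rho$. The $n(m+1)$ jumps therefore cut the cycle $\Z/D\Z$ into at most $n(m+1)$ arcs, on each of which the plan is constant.
\end{proof}

\subsection{Factorizations}

For $x\in H$ and a subspace $V$, let
\[ c_i(x,V):=\big|S_i\cap\big(\pi_i(x)+\pi_i(V)\big)\big|. \]
If $x\in E$, then these numbers are positive, $c_i(x,H)=|S_i|$, and $c_i(x,\{0\})=1$. For a plan $P$ and $x\in E$, put
\[ p_P(x):=\prod_{k=1}^{\ell}\frac{c_{i_k}(x,V_k')}{c_{i_k}(x,V_k)}. \]
Let $\lambda_P$ be the fraction of the residues $\rho$ for which $P_\rho=P$.

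\begin{proposition} \label{factorprop}
For every schedule and every $x\in E$,
\begin{equation} \prod_P p_P(x)^{\lambda_P}=\prod_{i=1}^m|S_i|^{-a_i/D}. \label{factor} \end{equation}
\end{proposition}
\begin{proof}
Each pair $(i,r)$ belongs to exactly one residue class, and a trivial step contributes the factor $1$. By \eqref{kerim}, $c_i(x,\Phi_i(r))=c_i(x,\Phi_{i-1}(r-a_i))$. Therefore
\[ \prod_{\rho\bmod D}p_{P_\rho}(x)=\prod_{i=1}^m\prod_{r\in\Z}\frac{c_i(x,\Phi_{i-1}(r-a_i))}{c_i(x,\Phi_{i-1}(r))}. \]
If $a_i=0$, the inner product is $1$. Otherwise it telescopes to $1/|S_i|$ along each of the $a_i$ residue classes modulo $a_i$. Taking $D$-th roots gives \eqref{factor}.
\end{proof}

We next realize $p_P(x)$ as the weight of a leaf in a tree. For each step $(i,V,V')$ of $P$, fix a linear map $R:\pi_i(V)\to V$ with $\pi_iR$ equal to the identity, and fix a point $s_C\in S_i\cap C$ in each coset $C$ of $\pi_i(V')$ which meets $S_i$. Every node of the tree carries a vector and a weight, and the root carries $0$ and $1$. Consider a node of depth $k-1$ with vector $z$, and let $(i,V,V')$ be the $k$-th step. The node has one child for each coset $C\subset\pi_i(z)+\pi_i(V)$ of $\pi_i(V')$ which meets $S_i$. The vector of this child is
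\[ z':=z+R\big(s_C-\pi_i(z)\big), \]
and its weight is that of its parent times $|S_i\cap C|/c_i(z,V)$. The nodes of depth $\ell$ are called \textit{leaves}.

\begin{proposition} \label{treeprop}
The weights of the nodes of any one depth sum to at most $1$. For $x\in E$, there is a path from the root which takes the child $C=\pi_i(x)+\pi_i(V')$ at each step $(i,V,V')$. It ends at a leaf with vector $x$ and weight $p_P(x)$.
\end{proposition}
\begin{proof}
If a node has children, their weights sum to its own, and the first assertion follows. For the second, we show by induction that $x-z\in V_k$ at the node of depth $k-1$ on the path. This is true at the root. Suppose that $x-z\in V$ before the step $(i,V,V')$. Then $C=\pi_i(x)+\pi_i(V')$ lies in $\pi_i(z)+\pi_i(V)$ and contains the point $\pi_i(x)$ of $S_i$, so the child exists. Its weight is that of its parent times $c_i(x,V')/c_i(x,V)$. We have $x-z'\in V$ and $\pi_i(x-z')=\pi_i(x)-s_C\in\pi_i(V')$, so \eqref{determined} gives $x-z'\in V'$. This continues the induction because $V_k'\subset V_{k+1}$, and at the last step it gives $z'=x$.
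\end{proof}

We call this leaf the \textit{proper leaf} of $x$. Since a plan may forget, other leaves may carry the same vector.

\subsection{Listing and sampling}

\begin{proposition} \label{algprop}
Suppose that the distinct plans of a schedule and the numbers $\lambda_P$ are given, together with an integer $\beta$ which is at least the cost of the schedule, and that $D$ and $\beta$ fit in $(nm)^{O(1)}$ words. After $(nm)^{O(1)}N$ operations of preprocessing, $E$ can be listed with $(nm)^{O(1)}\beta$ operations and $(nm)^{O(1)}N$ storage, and the trial of Theorem \ref{samplethm} can be performed with $(nm)^{O(1)}$ operations.
\end{proposition}
\begin{proof}
By Proposition \ref{planprop} there are at most $2n^2m(m+1)$ steps in all. For each step $(i,V,V')$, group $S_i$ by cosets of $\pi_i(V)$ and, within these, by cosets $C$ of $\pi_i(V')$. A coset of a subspace is stored under its image by a fixed linear map having that subspace as kernel. Record the sizes of all groups, and keep each group in an array. Within each coset of $\pi_i(V)$, order the cosets $C$ by decreasing $|S_i\cap C|$. One bucket sort per step does this, since the sizes are integers at most $N$. The total work is $(nm)^{O(1)}N$.

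With these tables, $(nm)^{O(1)}$ operations suffice to pass from a node to its heaviest child or to its next sibling in order of weight. The same number suffices to decide whether $x\in E$ and, if so, to compute the path of $x$ and the number $p_P(x)$ for every $P$. In particular we can test whether a leaf is proper. All weights are ratios of integers with $O(nm\log 2N)$ bits.

To list $E$, search the tree of each plan depth first, visiting only the nodes of weight at least $1/\beta$. Abandon a list of children as soon as one falls below this threshold. By Proposition \ref{treeprop}, at most $\beta$ nodes of each depth are visited, and each costs at most one additional unsuccessful comparison. On reaching the proper leaf of a point $x\in E$ in the tree of $P$, print $x$ if $P$ is the first plan for which $p_P(x)\geq1/\beta$. Such a plan exists by \eqref{factor}, because the $\lambda_P$ sum to $1$. Weights do not increase along paths, so the proper leaf of $x$ for that plan is visited. Each point of $E$ is therefore printed exactly once. Only the tables and the current path are stored.

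For a trial, choose a plan $P$ with probability $\lambda_P$ and descend its tree at random. At a node with vector $z$ and step $(i,V,V')$, draw a uniform element of $S_i\cap(\pi_i(z)+\pi_i(V))$ and move to the child whose coset contains it. Report failure if this set is empty or if the leaf reached is not proper. Each node is reached with probability equal to its weight. So the descent ends at a proper leaf of $x\in E$ with probability
\[ p(x):=\sum_P\lambda_Pp_P(x)\geq\prod_Pp_P(x)^{\lambda_P}\geq\frac1\beta, \]
by the inequality of arithmetic and geometric means and \eqref{factor}. Compute $p(x)$, return $x$ with probability $1/(\beta p(x))$, and otherwise report failure. Every $x\in E$ is then returned with probability exactly $1/\beta$.
\end{proof}

\section{Construction of schedules}
\label{build}

It remains to find a schedule of low cost. Let $w_1,\ldots,w_m$ be positive integers, which will later approximate multiples of $\log|S_i|$, and put
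\[ W:=\max_iw_i,\qquad\omega:=\min_{\tau\in\poly}\sum_{i=1}^m\tau_iw_i,\qquad\varepsilon:=\frac1{3W}. \]
Applying \eqref{subspace} to a line shows that $\omega\geq1$. Since the kernels intersect trivially, $(1,\ldots,1)\in\poly$, and so $\omega\leq mW$. We shall also use the fact that any coordinate $\tau_i>1$ of a point of $\poly$ can be lowered to $1$ without leaving $\poly$. Indeed, \eqref{subspace} for $V\cap K_i$ gives
\begin{equation} \dim V=\dim\pi_i(V)+\dim(V\cap K_i)\leq\dim\pi_i(V)+\sum_{j\neq i}\tau_j\dim\pi_j(V). \label{cap} \end{equation}

The construction has two stages, which produce the exponents and the filtration, respectively. Both are controlled by the same potential. For $0<q<1$, let
\[ Z(\Phi):=(1-q)\sum_{r\in\Z}q^r\dim\Phi(r),\qquad Z_i(\Phi):=(1-q)\sum_{r\in\Z}q^r\dim\pi_i(\Phi(r)). \]
Thus $Z(\Phi)$ is the sum of $q^x$ over the jumps $x$ of $\Phi$, and $Z(O)=n$. By \eqref{kerim},
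\[ \dim(T_i^a\Phi)(r)=\dim\Phi(r)-\dim\pi_i(\Phi(r))+\dim\pi_i(\Phi(r-a)). \]
Summing this identity over $r$, and doing the same with \eqref{subspace} for $V=\Phi(r)$, gives
\begin{align}
Z(T_i^a\Phi)&=Z(\Phi)-(1-q^a)Z_i(\Phi), \label{drop}\\
Z(\Phi)&\leq\sum_{i=1}^m\tau_iZ_i(\Phi)\qquad\text{for all }\tau\in\poly. \label{cover}
\end{align}
We write $\eta:=1-q$ and note that $q\geq e^{-\eta/q}$. A filtration is stored as its list of jumps together with bases of at most $n$ subspaces, so a move takes a number of field operations polynomial in $n$.

The first stage is a greedy method with exponential weights, of the kind used by Garg and K\"onemann \cite{gk} for packing and covering problems. Put $G:=(4/\varepsilon)(W+4n/\varepsilon)$. Both $G$ and $\varepsilon G$ are integers, and $\varepsilon G\geq2$.

\begin{proposition} \label{greedyprop}
With $(nmW)^{O(1)}$ operations one can find integers $0\leq a_i\leq G$ such that $(a_1/G,\ldots,a_m/G)\in\poly$ and $\sum_ia_iw_i\leq(1+\varepsilon)\omega G$.
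\end{proposition}
\begin{proof}
Take $\eta:=\varepsilon/4$ and start from $\Phi=O$. As long as $\Phi$ has a jump less than $G$, choose an index $i$ maximizing $Z_i(\Phi)/w_i$ and replace $\Phi$ by $T_i^1\Phi$. Call $w_i$ the price of this move. Inequality \eqref{cover}, with $\tau$ attaining $\omega$, shows that $Z_i(\Phi)/w_i\geq Z(\Phi)/\omega$. By \eqref{drop}, the move multiplies $Z$ by at most $e^{-\eta w_i/\omega}$. If some jump is still less than $G$ after moves of total price $t$, then
\[ e^{-G\eta/q}\leq q^G<Z(\Phi)\leq ne^{-\eta t/\omega}, \]
and so $t<\omega(G/q+n/\eta)$. The process therefore stops. Let $b_i$ be the number of times that $i$ is chosen. The last move has price at most $W\leq\omega W$, and $1/q\leq1+\varepsilon/2$, so
\[ \sum_{i=1}^mb_iw_i\leq\omega\Big(1+\frac\varepsilon2\Big)G+\omega\Big(W+\frac{4n}\varepsilon\Big)\leq(1+\varepsilon)\omega G. \]
In particular there are at most $2mWG$ moves. The jumps are bounded by the number of moves, so the rational numbers $Z_i(\Phi)$ have $(nmW)^{O(1)}$ bits.

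We claim that $(b_1/G,\ldots,b_m/G)\in\poly$. For a subspace $V$, let $\sigma_V(\Phi)$ be the sum of the jumps of the filtration $V\cap\Phi(r)$ of $V$. Summation by parts gives
\[ \sigma_V(T_i^1\Phi)-\sigma_V(\Phi)=\sum_{r\in\Z}\Big[\dim\big(V\cap\Phi(r)\big)-\dim\big(V\cap(T_i^1\Phi)(r)\big)\Big]. \]
Here the second space is contained in the first. By \eqref{kerim} the two have the same intersection with $K_i$, and the second contains $V\cap\Phi(r-1)$. The $r$-th term is thus at most
\[ \dim\pi_i\big(V\cap\Phi(r)\big)-\dim\pi_i\big(V\cap\Phi(r-1)\big), \]
and the sum is at most $\dim\pi_i(V)$. Initially $\sigma_V=0$, and at the end $\sigma_V\geq G\dim V$. Hence $G\dim V\leq\sum_ib_i\dim\pi_i(V)$, as claimed. By \eqref{cap}, the integers $a_i:=\min\{b_i,G\}$ have the required properties.
\end{proof}

The sequence of moves just constructed could itself be turned into plans, but their number and length would grow with $W$, and hence with $N$. The second stage avoids this by performing all moves with the same index at once. It ends with a standard device for order-preserving homogeneous maps; see Gaubert and Gunawardena \cite{gg}.

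\begin{proposition} \label{closeprop}
Let $a_1,\ldots,a_m$ be as in Proposition \ref{greedyprop} and put $D:=(1-\varepsilon)G$. With $(nmW)^{O(1)}$ operations one can find a filtration $\Phi$ which forms a schedule with $a_1,\ldots,a_m$ and $D$. Moreover,
\begin{equation} \frac1D\sum_{i=1}^ma_iw_i\leq\omega+m. \label{price} \end{equation}
\end{proposition}
\begin{proof}
Since $\varepsilon\leq1/3$, we have $a_i\leq G\leq2D$ and $(1+\varepsilon)/(1-\varepsilon)\leq1+3\varepsilon$. As $3\varepsilon\omega\leq m$, this proves \eqref{price}.

Let $F:=T_m^{a_m}\circ\cdots\circ T_1^{a_1}$ and $A:=\sum_ia_i$, and now take $\eta:=\varepsilon/(2A+2)$. Let $\Psi$ be any filtration, and let $\Psi_i$ be the result of applying the first $i$ of these moves to it. By Proposition \ref{moveprop}, $\Psi_{i-1}\preceq\Psi+(a_1+\cdots+a_{i-1})$, so
\[ Z_i(\Psi_{i-1})\geq q^{a_1+\cdots+a_{i-1}}Z_i(\Psi). \]
Using \eqref{drop}, the inequality $1-q^a\geq\eta aq^a$, and \eqref{cover} with $\tau_i=a_i/G$, we obtain
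\[ Z(\Psi)-Z(F\Psi)=\sum_{i=1}^m(1-q^{a_i})Z_i(\Psi_{i-1})\geq\eta q^A\sum_{i=1}^ma_iZ_i(\Psi)\geq\eta q^AG\,Z(\Psi). \]
Now $q^{A+1}\geq1-\varepsilon/2$, so $q^{A+1}G-D\geq\varepsilon G/2\geq1$, and consequently $q^AG\geq1+D/q$. It follows that
\[ Z(F\Psi)\leq e^{-\eta q^AG}Z(\Psi)\leq e^{-\eta}q^DZ(\Psi). \]
For the integer $J:=n/\eta$ we conclude that $Z(F^JO)\leq ne^{-n}q^{JD}\leq q^{JD}$. Every jump of $F^JO$ is therefore at least $JD$.

Put $\Theta_j:=F^jO-jD$ for $0\leq j\leq J$. We have shown that $\Theta_J\succeq O=\Theta_0$. Define
\[ \Phi(r):=\bigcap_{j=0}^{J-1}\Theta_j(r). \]
This filtration is the least upper bound of $\Theta_0,\ldots,\Theta_{J-1}$ for the order $\preceq$. Since $F$ preserves that order and commutes with shifts,
\[ F\Phi-D\succeq F\Theta_j-D=\Theta_{j+1}\qquad(0\leq j<J). \]
So $F\Phi-D$ is an upper bound for $\Theta_1,\ldots,\Theta_J$, and hence also for $\Theta_0$. Thus $F\Phi-D\succeq\Phi$, which is \eqref{closed}. The numbers $J$, $A$, and $D$ are polynomially bounded in $n$, $m$, and $W$, and the bound on the number of operations follows.
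\end{proof}

\begin{proof}[Proof of Theorems \ref{listthm} and \ref{samplethm}]
Let $w_i$ be the number of binary digits of $|S_i|^m$, so that
\[ m\log_2|S_i|<w_i\leq m\log_2|S_i|+1. \]
By \eqref{cap}, the minimum in \eqref{hbl} is attained at a point of $[0,1]^m$. Using this point to bound $\omega$ gives $\omega\leq m\log_2B+m$. Construct the schedule of Proposition \ref{closeprop} and put $\gamma:=(mD)^{-1}\sum_ia_iw_i$. The cost of the schedule is at most $2^\gamma$, and $\gamma\leq\log_2B+2$ by \eqref{price}. So $\beta:=2^{\lceil\gamma\rceil}$ is at least the cost and at most $8B\leq8N^m$.

Computing the schedule, its $D$ plans, and the numbers $\lambda_P$ takes $(nmW)^{O(1)}$ operations. Since $W\leq m\log_2N+1$ and every fixed power of $\log N$ is $O(N)$, this is at most $(nm)^{O(1)}N$. Proposition \ref{algprop} now gives both theorems.
\end{proof}

\section{Sharpness of the bound}
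\label{sharp}

Demmel and Rusciano \cite{dr} showed that the inequality is attained up to a constant by parallelepipeds. We record the form of this fact, for sets of unequal sizes, which justifies calling Theorem \ref{listthm} worst-case optimal.

\begin{proposition}
Let $\F=\Q$ and fix the maps $\pi_i$. There is a constant $c>0$ such that, for all positive integers $N_1,\ldots,N_m$, there are sets with $|S_i|\leq N_i$ and $|E|\geq c\min_{\tau\in\poly}\prod_iN_i^{\tau_i}$.
\end{proposition}
\begin{proof}
Call $(\dim V,\dim\pi_1(V),\ldots,\dim\pi_m(V))$ the type of $V$. There are finitely many types. By linear programming duality, the logarithm of the minimum in the statement is the maximum of $\sum_Vy_V\dim V$ over finitely supported weights $y_V\geq0$ on nonzero subspaces, subject to
\[ \sum_Vy_V\dim\pi_i(V)\leq\log N_i\qquad(i=1,\ldots,m). \]
Among the maximizers choose one which maximizes $\sum_Vy_V(\dim V)^2$. This is possible because all these sums depend only on the total weight of each type, and these totals range over a compact set. The support of this maximizer is a chain. Otherwise, moving equal weights from two incomparable subspaces to their intersection and their sum would preserve the constraints and the first objective and would increase the second. (Weight sent to $\{0\}$ is discarded.) Replacing the chain by a fixed chain with the same types, we may assume that it is part of one of finitely many complete flags, chosen independently of the $N_i$. For each of these flags fix a basis $e_1,\ldots,e_n$ whose initial segments span its members.

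Put $L_k:=\exp\sum_{V\ni e_k}y_V$. Then $L_1\geq\cdots\geq L_n\geq1$, and $\prod_kL_k$ equals the minimum in the statement. For a small $\delta>0$, let
\[ X:=\Big\{\sum_{k=1}^nu_ke_k : u_k\in\Z,\ 0\leq u_k<\delta L_k\Big\},\qquad S_i:=\pi_i(X). \]
Then $|E|\geq|X|\geq\delta^n\prod_kL_k$. Let $I_i$ be the set of indices $j$ for which $\pi_i(e_j)$ is not in the span of its predecessors. The vectors $\pi_i(e_j)$, $j\in I_i$, form a basis of $\pi_i(H)$. In this basis, the $j$-th coordinate of a point of $S_i$ is a fixed rational linear form in $u_j,\ldots,u_n$. It takes one value if $\delta L_j\leq1$, and otherwise at most $C\delta L_j$ values, where $C\geq1$ depends only on the maps. With $\delta:=1/C$ we get
\[ |S_i|\leq\prod_{j\in I_i}L_j=\exp\sum_Vy_V\dim\pi_i(V)\leq N_i. \qedhere \]
\end{proof}

\section{Closing Comments}

Three further points deserve mention.
\begin{enumerate}
\item Over a finite field, each field operation costs a fixed power of $\log|\F|$ bit operations, and dictionaries can be implemented by binary tries at a cost proportional to the length of the key. The theorems then bound bit complexity, up to factors polynomial in $\log|\F|$ and $\log N$. Over $\Q$ we have counted field operations only. Repeated sums and intersections may enlarge the entries of the bases in Section \ref{build}, and we claim no bound on their size.
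\item The minimum $B$ is approximated without ever deciding membership in $\poly$ exactly. Garg, Gurvits, Oliveira, and Wigderson \cite{ggow} test the corresponding conditions for real data in time polynomial in a common denominator of the exponents. Dependence on a denominator is harmless in the present setting, because exponents accurate to within about $1/(m\log N)$ already determine $B$ up to a constant factor.
\item Linearity enters through the fact that the subspaces form a modular lattice, which is what makes \eqref{kerim} and \eqref{drop} exact. The lattice of closed sets of an arbitrary system of functional dependencies need not be modular, and the worst-case output size can then be governed by non-Shannon inequalities \cite{ans17}. The method does not extend to that generality.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ans16} M. Abo Khamis, H. Q. Ngo, and D. Suciu, \textit{Computing join queries with functional dependencies}, Proc. PODS, 2016.

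\bibitem{ans17} M. Abo Khamis, H. Q. Ngo, and D. Suciu, \textit{What do Shannon-type inequalities, submodular width, and disjunctive datalog have to do with one another?}, Proc. PODS, 2017.

\bibitem{ans25} M. Abo Khamis, H. Q. Ngo, and D. Suciu, \textit{PANDAExpress: a simpler and faster PANDA algorithm}, preprint, 2025.

\bibitem{agm} A. Atserias, M. Grohe, and D. Marx, \textit{Size bounds and query plans for relational joins}, SIAM J. Comput. \textbf{42} (2013).

\bibitem{bcct} J. Bennett, A. Carbery, M. Christ, and T. Tao, \textit{Finite bounds for H\"older-Brascamp-Lieb multilinear inequalities}, Math. Res. Lett. \textbf{17} (2010).

\bibitem{chv} A. Carbery, T. S. H\"anninen, and S. I. Valdimarsson, \textit{Multilinear duality and factorisation for Brascamp-Lieb-type inequalities}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem{cdksy} M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick, \textit{Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1}, preprint, 2013.

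\bibitem{dr} J. Demmel and A. Rusciano, \textit{Parallelepipeds obtaining HBL lower bounds}, preprint, 2016.

\bibitem{dlt} S. Deng, S. Lu, and Y. Tao, \textit{On join sampling and the hardness of combinatorial output-sensitive join algorithms}, Proc. PODS, 2023.

\bibitem{ggow} A. Garg, L. Gurvits, R. Oliveira, and A. Wigderson, \textit{Algorithmic and optimization aspects of Brascamp-Lieb inequalities, via operator scaling}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{gk} N. Garg and J. K\"onemann, \textit{Faster and simpler algorithms for multicommodity flow and other fractional packing problems}, SIAM J. Comput. \textbf{37} (2007).

\bibitem{gg} S. Gaubert and J. Gunawardena, \textit{The Perron-Frobenius theorem for homogeneous, monotone functions}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{gressman} P. T. Gressman, \textit{Finiteness of the H\"older-Brascamp-Lieb constant revisited}, preprint, 2025.

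\bibitem{hh} M. Hamada and H. Hirai, \textit{Computing the nc-rank via discrete convex optimization on CAT(0) spaces}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021).

\bibitem{klm} M. Kapovich, B. Leeb, and J. J. Millson, \textit{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem{khfh} K. Kim, J. Ha, G. Fletcher, and W.-S. Han, \textit{Guaranteeing the $\tilde O$(AGM/OUT) runtime for uniform sampling and size estimation over joins}, Proc. PODS, 2023.

\bibitem{ngo} H. Q. Ngo, \textit{Worst-case optimal join algorithms: techniques, results, and open problems}, Proc. PODS, 2018.

\bibitem{nprr} H. Q. Ngo, E. Porat, C. R\'e, and A. Rudra, \textit{Worst-case optimal join algorithms}, J. ACM \textbf{65} (2018).

\bibitem{veld} T. L. Veldhuizen, \textit{Leapfrog Triejoin: a simple, worst-case optimal join algorithm}, Proc. ICDT, 2014.

\bibitem{wt} R. Wang and Y. Tao, \textit{Join sampling under acyclic degree constraints and (cyclic) subgraph sampling}, Proc. ICDT, 2024.

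\end{thebibliography}

\end{document}
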